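\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[From characteristic varieties to pencils]
{From characteristic varieties to pencils of plane curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Dimca has described the positive dimensional components of the characteristic variety of a plane curve complement, translated ones included, in terms of pencils and their multiple fibers. We prove this description without Arapura's structure theorem, the tangent cone theorem, Hodge theory or constructible sheaves. A valuation on a component gives the exponents of an invertible function on the complement, hence a pencil. A short computation with cocycles, modeled on an argument of T. Delzant, shows that the component comes from this pencil.
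\end{abstract}

\maketitle

\section{Introduction}

Let $C=C_1\cup\dots\cup C_r$ be a reduced curve in the complex projective plane, with irreducible components $C_j$. Put $M=\PP^2\setminus C$ and $G=\pi_1(M)$. A character $\rho$ in $\T(M)=\Hom(G,\C^*)$ defines a rank one local system $\LL_\rho$. We are concerned with the characteristic varieties and the resonance variety
\begin{align*}
\V_m(M)&=\{\rho\in\T(M) \mid \dim H^1(M,\LL_\rho)\ge m\},\\
\RR_1(M)&=\{\alpha\in H^1(M,\C)\mid H^1(H^*(M,\C),\alpha\cup)\neq0\}.
\end{align*}
For line arrangements, Falk and Yuzvinsky \cite{FY} matched the components of $\RR_1(M)$ with pencils of curves. Dimca \cite{D} extended this to all plane curves. His main result accounts also for the components of $\V_1(M)$ which miss the trivial character, as Beauville \cite{Be} had done in the compact case.

To state it, call a morphism $f:M\to S=\PP^1\setminus B$ {\it admissible} if it is surjective, $B$ is a finite set with $k\ge2$ points, and the generic fiber $F$ is connected. Maps which differ by an automorphism of $\PP^1$ are identified. With $i:F\to M$ the inclusion and with integral homology, set
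$$E_f=f^*H^1(S,\C),\qquad
T(f)=\frac{\ker\,(f_*:H_1(M)\to H_1(S))}{\im\,(i_*:H_1(F)\to H_1(M))}.$$
For $\tau\in\Hom(T(f),\C^*)$, let $W_{f,\tau}\subset\T(M)$ consist of the characters which are trivial on $\im i_*$ and induce $\tau$ on $T(f)$. For $c\in S$, let $m_c$ be the greatest common divisor of the multiplicities in the divisor $f^*(c)$ on $M$.

\begin{thm}\label{main}
{\rm (A)} The assignment $f\mapsto E_f$ is a bijection from the admissible maps onto the nonzero subspaces of $H^1(M,\C)$ which are maximal isotropic for the cup product and defined over $\Q$. The maximal isotropic subspaces of dimension at least $2$ are all defined over $\Q$, and they are the positive dimensional irreducible components of $\RR_1(M)$.

\medskip
\noindent {\rm (B)} For $f$ admissible,
$$T(f)\simeq\bigoplus_{c\in S}(\Z/m_c\Z)\,\delta_c,$$
where $\delta_c$ corresponds to a small loop about $c$. Each $W_{f,\tau}$ is a translate of the $(k-1)$-dimensional torus $W_{f,1}=f^*\T(S)$ by a torsion character.

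\medskip
\noindent {\rm (C)} Put $h(f,\tau)=k-2+|\{c\in S\mid\tau(\delta_c)\ne1\}|$. For $m\ge1$, the assignment $(f,\tau)\mapsto W_{f,\tau}$ is a bijection from the pairs with $h(f,\tau)\ge m$ onto the positive dimensional irreducible components of $\V_m(M)$. For any pair $(f,\tau)$ and any $\rho\in W_{f,\tau}$ one has $\dim H^1(M,\LL_\rho)\ge h(f,\tau)$, with equality for all but finitely many $\rho\in W_{f,\tau}$.
\end{thm}

Thus every $\tau$ gives a component of $\V_1(M)$ if $k\ge3$, and exactly the nontrivial ones do if $k=2$.

The statement is known. It consists of the results (A) and (B) of the introduction of \cite{D}, in the sharper form reached in \cite{D2} and \cite{ACM}. What we offer is the proof. In \cite{D} and \cite{D2} the map $f$ and the finite order of the translation are taken from Arapura's theorem \cite{A}, which rests on the Hodge theory of local systems. The twisted cohomology is then computed with constructible sheaves, and \cite{D} reaches $\RR_1(M)$ through the tangent cone theorem of \cite{DPS}. Artal Bartolo, Cogolludo-Agust\'in and Matei \cite{ACM} work with orbifold groups, but they too need the theory of Deligne and Timmerscheidt to produce $f$.

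The argument closest to ours is Delzant's \cite[\S4.3]{De}, for compact K\"ahler manifolds. He turns a character into an integral cohomology class by means of a valuation, gets a fibration from a theorem of Simpson and Gromov--Schoen, and shows that the group of the fiber acts trivially by looking at a Bruhat--Tits tree. The middle step is the deep one; its quasi-projective versions are the subject of \cite{R} and \cite{Li}. Our point is that for a curve complement this step can be dropped, since every integral class is the class of an invertible function. (This familiar fact is used in \cite{LL} to study infinite cyclic covers.) What remains of Delzant's argument reduces to one identity for cocycles, see Lemma \ref{key}. A single application of it gives the shape of a component, the finite order of the translation and the generic dimension of $H^1$. Like \cite{D}, we do not describe the isolated points of $\V_m(M)$, and we do not claim Arapura's theorem for general quasi-projective varieties.

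In section 2 we treat pencils and prove (B). In section 3 we prove (C) and then (A). Sections 4 and 5 translate the outcome into Theorems 4.1 and 6.3 of \cite{D}, and end with an example.

\section{On pencils of plane curves}

\subsection{Classical facts} Besides elementary topology and residue calculus, we use only the following.

\medskip
\noindent (F1) The group $G$ is finitely presented. If $C_j$ has equation $q_j=0$, degree $d_j$ and meridian $\gamma_j$, then $H_1(M)$ is generated by the $\gamma_j$, with the single relation $\sum d_j\gamma_j=0$; see \cite[Chapter 4]{D1}.

\medskip
\noindent (F2) If $M'$ is the complement of a curve in $M$, then $\pi_1(M')\to G$ is onto, and its kernel is normally generated by meridians of the components of that curve.

\medskip
\noindent (F3) A surjective morphism from $M$ to a smooth curve is a locally trivial topological fibration over the complement of a finite set; see \cite[Corollaire 5.1]{V}.

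\medskip
\noindent (F4) A nonconstant rational function $u$ on $\PP^2$ is a rational function of some $f=P/Q$, where the pencil spanned by the forms $P,Q$ has an irreducible generic member. This is the Stein factorization of $u$ after blowing up the base points, the intermediate curve being $\PP^1$ by L\"uroth's theorem.

\medskip
We write $\CC_t$ for the member over $t\in\PP^1$ of the pencil of a nonconstant rational function $f$. If $f$ is a morphism on $M$, its generic fiber is smooth and dense in $\CC_t$. So the generic fiber is connected exactly when the generic member is irreducible.

\subsection{Logarithmic forms} By (F1), each class in $H^1(M,\C)$ is represented by exactly one form in
$$\Omega=\Big\{\sum a_j\frac{dq_j}{q_j}\ \Big|\ a_j\in\C,\ \sum a_jd_j=0\Big\}.$$
We identify $H^1(M,\C)$ with $\Omega$. This space contains $du/u$ for each invertible regular function $u$ on $M$, as $u$ is a constant times a product of powers of the $q_j$. Likewise $H^1(S,\C)$ is the space of rational $1$-forms on $\PP^1$ with only simple poles, all in $B$. It is spanned by logarithmic differentials of invertible functions on $S$. Hence $E_f\subset\Omega$ consists of the pull-backs of these forms, and $\dim E_f=k-1$.

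The next lemma is the argument of Castelnuovo and De Franchis in logarithmic form, compare \cite{Ba}, \cite{Ca}.

\begin{lem}\label{forms}
{\rm (i)} If $0\ne\omega\in\Omega$ and $\omega\wedge du=0$ for a nonconstant rational function $u$, then $\omega\in E_f$ for some admissible $f$.

\noindent {\rm (ii)} For $f$ admissible, $E_f=\{\omega\in\Omega\mid\omega\wedge df=0\}$.

\noindent {\rm (iii)} For distinct admissible maps $f$ and $g$, one has $E_f\cap E_g=0$.
\end{lem}

\begin{proof}
Suppose that the pencil of $f$ has an irreducible generic member. A rational function $\phi$ with $d\phi\wedge df=0$ is constant on each generic member, and hence is a rational function of $f$.

(i) Take $f$ as in (F4). Then $\omega\wedge df=0$, so $\omega=\phi\,df$ with $\phi$ rational. As $\omega$ is closed, $d\phi\wedge df=0$. Thus $\omega=f^*\eta$ for a rational form $\eta\neq0$ on $\PP^1$. If $\eta$ has a pole of order $p$ at $b$, then $\omega$ has a pole of order $n(p-1)+1$ along a component of $\CC_b$ of multiplicity $n$. Hence $p=1$ and $\CC_b\subset C$. There are at least two such poles, since the divisor of $\eta$ has degree $-2$. In particular the base points lie on $C$, so $f$ is a morphism on $M$. The finite set $B=\PP^1\setminus f(M)$ contains the poles of $\eta$. So $f$ is admissible and $\omega\in E_f$.

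(ii) One inclusion is clear. The other is the proof of (i), applied to the given $f$.

(iii) A nonzero form in $E_f\cap E_g$ gives $df\wedge dg=0$. Then each of $f,g$ is a rational function of the other, so they differ by an automorphism of $\PP^1$.
\end{proof}

\subsection{The group of a generic fiber}\label{fiber}
Let $f$ be admissible and assume $\infty\in B$. Choose by (F3) a finite set $\Sigma\subset S$ such that $f$ restricts to a locally trivial fibration $f':M'\to S'=S\setminus\Sigma$. The group $\pi_1(S')$ is generated by loops $\delta_t$ about the points $t\in B\cup\Sigma$, with the single relation that their product is $1$. So it is free on those with $t\ne\infty$.

Near a general point of a component of $\CC_t$ of multiplicity $n$, the map $f$ reads $(x,y)\mapsto x^n$ in suitable coordinates. Hence a meridian $\gamma$ of an irreducible plane curve $Y$ satisfies, up to conjugacy,
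\begin{equation}\label{mer}
f'_*(\gamma)=\begin{cases}\delta_t^{\,n}&\text{if $Y$ has multiplicity $n>0$ in $\CC_t$, $t\in B\cup\Sigma$,}\\
1&\text{if $Y$ lies in none of these members.}\end{cases}
\end{equation}

The following is the well-known orbifold exact sequence, see \cite{N}, \cite{CKO}. We include its usual proof.

\begin{lem}\label{orb}
The image $N$ of $\pi_1(F)$ in $G$ is a finitely generated normal subgroup, and
$$G/N=\langle\,\delta_b\ (b\in B\setminus\{\infty\}),\ \delta_c\ (c\in\Sigma)\mid\delta_c^{\,m_c}=1\ (c\in\Sigma)\,\rangle.$$
\end{lem}

\begin{proof}
As $F$ is an algebraic curve, $\pi_1(F)$ is finitely generated. As $F$ is connected, its group has normal image in $\pi_1(M')$, with quotient $\pi_1(S')$. By (F2), $N$ is normal, and $G/N$ is obtained from $\pi_1(S')$ by killing the images of the meridians of the components of $f^{-1}(c)$, $c\in\Sigma$. By \eqref{mer}, this amounts to killing the elements $\delta_c^{\,m_c}$.
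\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (B)]
The abelianization of $G/N$ is
\begin{equation}\label{ab}
H_1(M)/\im i_*=H_1(S)\oplus\bigoplus_{c\in\Sigma}(\Z/m_c\Z)\,\delta_c,
\end{equation}
and $f_*$ is the first projection. So $T(f)$ is the second summand. Since any point of $S$ may be added to $\Sigma$ without changing the order of $T(f)$, we have $m_c=1$ outside $\Sigma$.

The set $W_{f,\tau}$ consists of the characters of \eqref{ab} which are arbitrary on the first summand and equal to $\tau$ on the second. It is the translate of $f^*\T(S)$ by the torsion character $(1,\tau)$.
\end{proof}

\section{Cocycles, characteristic varieties, and resonance varieties}

\subsection{Local systems and cocycles}\label{coc}
Let $K$ be a field containing $\C$ and $\chi:G\to K^*$ a character. A {\it cocycle} is a map $z:G\to K$ with $z(xy)=z(x)+\chi(x)z(y)$. The space $H^1(G,\chi)$ is the quotient of the space of cocycles by the multiples of $\chi-1$. For $\rho\in\T(M)$ we have $H^1(M,\LL_\rho)=H^1(G,\rho)$.

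Fix a finite presentation of $G$, with generators $x_1,\dots,x_s$. A cocycle is given by its values on the generators, subject to one linear equation for each relation. The matrix $A(\chi)$ of this system has as entries fixed Laurent polynomials in the $\chi(x_l)$, and for $\chi\ne1$
$$\dim_K H^1(G,\chi)=s-1-\operatorname{rank}A(\chi).$$
For $\chi=1$ the right side must be increased by one. In particular $\V_m(M)$ is Zariski closed.

Now let $Z\subset\T(M)$ be closed, irreducible and of positive dimension, and let $K=\C(Z)$. Define $\chi_Z:G\to K^*$ by letting $\chi_Z(x)$ be the function $\rho\mapsto\rho(x)$ on $Z$. The rank over $K$ of a matrix of functions is its rank at a general point. Therefore
\begin{equation}\label{gen}
\dim_K H^1(G,\chi_Z)=\dim H^1(M,\LL_\rho)\quad\text{for general }\rho\in Z.
\end{equation}

For the group $G/N$ of Lemma \ref{orb} the linear system is solved at once, as in \cite[\S2]{ACM}. It reads
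$$\big(1+\chi(\delta_c)+\dots+\chi(\delta_c)^{m_c-1}\big)\,z(\delta_c)=0,\qquad c\in\Sigma.$$
So $z(\delta_c)$ is arbitrary if $\chi(\delta_c)\ne1$ and zero otherwise, while the $k-1$ values $z(\delta_b)$ are arbitrary. Hence, for a nontrivial character $\chi$ of $G/N$ inducing $\tau$ on $T(f)$,
\begin{equation}\label{dim}
\dim_K H^1(G/N,\chi)=h(f,\tau).
\end{equation}
For $\chi=1$ the dimension is one more. As $H^1(G/N,\chi)\to H^1(G,\chi)$ is plainly injective, we get
\begin{equation}\label{low}
\dim H^1(M,\LL_\rho)\ge h(f,\tau)\quad\text{for all }\rho\in W_{f,\tau}.
\end{equation}

\subsection{The pencil of a component} The next lemma is the counterpart of the tree argument in \cite[\S4.3]{De}.

\begin{lem}\label{key}
Let $v:K^*\to\Z$ be a valuation, $\chi:G\to K^*$ a character with $H^1(G,\chi)\ne0$, and $N$ a finitely generated normal subgroup of $G$. Assume that $v\circ\chi$ vanishes on $N$ but not on $G$. Then $\chi$ is trivial on $N$, and $H^1(G,\chi)=H^1(G/N,\chi)$.
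\end{lem}

\begin{proof}
For a cocycle $z$ and $x,y\in G$, the cocycle rule gives
\begin{equation}\label{conj}
z(xyx^{-1})=\chi(x)z(y)+(1-\chi(y))z(x).
\end{equation}
Choose $g\in G$ with $v(\chi(g))<0$. Subtracting from $z$ a multiple of $\chi-1$, we arrange that $z(g)=0$. Then $z(g^p)=0$ for all $p\geq 1$.

Put $v(0)=+\infty$. For $y,y'\in N$ we have $v(z(yy'))\ge\min\{v(z(y)),v(z(y'))\}$, because $v(\chi(y))=0$. So $v\circ z$ is bounded below on $N$ by its minimum on a finite set of generators and their inverses. But for $y\in N$ the elements $g^pyg^{-p}$ lie in $N$, and \eqref{conj} gives
$$v\big(z(g^pyg^{-p})\big)=p\,v(\chi(g))+v(z(y)).$$
Letting $p\to\infty$, we see that $z(y)=0$. So every class is represented by a cocycle $z$ which vanishes on $N$, and hence factors through $G/N$.

For such a $z$, formula \eqref{conj} becomes $(1-\chi(y))z(x)=0$ for all $y\in N$ and $x\in G$. We can take $z\ne0$, so $\chi$ is trivial on $N$.
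\end{proof}

\begin{prop}\label{find}
Let $Z\subset\V_1(M)$ be closed, irreducible and of positive dimension. Then there is a pair $(f,\tau)$ such that $Z\subset W_{f,\tau}$ and $\dim H^1(M,\LL_\rho)=h(f,\tau)$ for general $\rho\in Z$.
\end{prop}

\begin{proof}
Put $K=\C(Z)$ and $\chi=\chi_Z$. By \eqref{gen}, $H^1(G,\chi)\ne0$. As $Z$ is not a point, one of the functions $\chi(x)$ is nonconstant. It has a pole along some prime divisor of the normalization of a projective closure of $Z$. Let $v$ be the order of vanishing along this divisor. Then $\xi=v\circ\chi:G\to\Z$ is a nonzero homomorphism.

By (F1) we have $\sum d_j\xi(\gamma_j)=0$. So
$$u=\prod_j q_j^{\,\xi(\gamma_j)}$$
is a nonconstant invertible function on $M$, and $du/u$ represents $2\pi\sqrt{-1}\,\xi$. By Lemma \ref{forms} (i), $\xi\in E_f$ for some admissible $f$. In particular $\xi$ vanishes on the image $N$ of $\pi_1(F)$, which is normal and finitely generated by Lemma \ref{orb}.

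By Lemma \ref{key}, $\chi$ is trivial on $N$, that is, every $\rho\in Z$ is trivial on $N$. So $Z$ lies in the finite union of the closed sets $W_{f,\tau}$, and hence in one of them. The same lemma gives $H^1(G,\chi)=H^1(G/N,\chi)$, and we conclude by \eqref{gen} and \eqref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (C)]
First, $W_{f,\tau}\cap W_{g,\sigma}$ is finite for distinct pairs. If $f=g$, it is empty. If $f\ne g$, it is empty or a coset of the algebraic group $W_{f,1}\cap W_{g,1}$, whose Lie algebra lies in $E_f\cap E_g=0$.

Let $Z$ be a positive dimensional component of $\V_m(M)$. By Proposition \ref{find}, $Z\subset W_{f,\tau}$ with $h(f,\tau)\ge m$. By \eqref{low}, $W_{f,\tau}\subset\V_m(M)$, and so $Z=W_{f,\tau}$.

Conversely, let $h(f,\tau)\ge m$. By \eqref{low}, $W_{f,\tau}$ lies in a component of $\V_m(M)$, which we now know to be some $W_{g,\sigma}$. As $W_{f,\tau}$ is infinite, the two pairs coincide. For the same reason distinct pairs give distinct components.

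Finally, take any pair $(f,\tau)$, and suppose that the closed set $W_{f,\tau}\cap\V_{h(f,\tau)+1}(M)$ has a component $Z$ of positive dimension. The pair attached to $Z$ by Proposition \ref{find} must be $(f,\tau)$. So $\dim H^1(M,\LL_\rho)=h(f,\tau)$ at a general point of $Z$, a contradiction.
\end{proof}

\subsection{Resonance varieties} For (A) we need one more fact. It is a special case of a theorem of Deligne on logarithmic forms, but here residues suffice.

\begin{lem}\label{cup}
For $\alpha,\beta\in\Omega$, one has $\alpha\cup\beta=0$ if and only if $\alpha\wedge\beta=0$ as a form.
\end{lem}

\begin{proof}
Assume $\alpha\cup\beta=0$, and let $a_j,b_j$ be the coefficients of $\alpha,\beta$. The form $\alpha\wedge\beta$ has at most a simple pole along $C_j$. Its residue $\eta_j$ is the restriction to $C_j$ of $a_j\beta-b_j\alpha$, a form in which $dq_j/q_j$ does not occur. So $\eta_j$ is a linear combination of logarithmic differentials of rational functions on $C_j$, and has at most simple poles on the normalization.

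The integral of $\eta_j$ along a loop in $C_j\setminus\operatorname{Sing}C$ is, up to a factor $\pm2\pi\sqrt{-1}$, the integral of $\alpha\wedge\beta$ over the torus in $M$ swept out by small meridians along the loop. Hence it is zero. Thus $\eta_j$ has no residues, so no poles, and no periods; that is, $\eta_j=0$. Therefore $\alpha\wedge\beta$ is a $2$-form without poles on $\PP^2$, and it vanishes. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (A)]
For $0\ne\alpha\in\Omega$, put $\alpha^\perp=\{\beta\in\Omega\mid\alpha\cup\beta=0\}$. If $\alpha\in E_f$, then $\alpha^\perp=E_f$ by Lemmas \ref{cup} and \ref{forms} (ii). So $E_f$ is maximal isotropic, and it is the only maximal isotropic subspace containing $\alpha$. It is evidently defined over $\Q$, and it determines $f$ by Lemma \ref{forms} (iii).

Lemma \ref{forms} (i) shows that $\alpha$ does lie in some $E_f$ in each of the following cases.
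\begin{enumerate}
\item The class $\alpha$ is rational. Then a nonzero multiple of $\alpha$ has the form $du/u$.
\item $\dim\alpha^\perp\ge2$. Then, by Lemma \ref{cup}, some $\beta\in\Omega$ equals $u\alpha$ with $u$ rational and nonconstant, and $du\wedge\alpha=d\beta=0$.
\end{enumerate}
Hence a nonzero maximal isotropic subspace which is defined over $\Q$, or has dimension at least $2$, is some $E_f$.

A nonzero $\alpha$ lies in $\RR_1(M)$ exactly when $\dim\alpha^\perp\ge2$. So away from $0$ the variety $\RR_1(M)$ is the union of the $E_f$ with $k\ge3$. By (C) there are finitely many such $f$, since they give distinct components $W_{f,1}$ of $\V_1(M)$. These $E_f$ meet pairwise in $0$, so they are the components.
\end{proof}

\section{Minimal arrangements}

Following \cite{D}, a component of $\V_1(M)$ is {\it global} if it lies in no torsion translate of a subgroup $\{\rho\mid\rho(\gamma_j)=1\}$. A component of $\RR_1(M)$ is {\it global} if it lies in no subspace $\{a_j=0\}$ of $\Omega$. We recover \cite[Theorem 4.1]{D}.

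\begin{cor}
For $d\ge2$ the following are equivalent.

\noindent {\rm (i)} $\RR_1(M)$ has a global component of dimension $d$.

\noindent {\rm (ii)} $\V_1(M)$ has a global component of dimension $d$.

\noindent {\rm (iii)} $C$ is the union of the supports of $d+1$ distinct members of a pencil with irreducible generic member.

\noindent For $d=1$, {\rm (i)} never holds, and {\rm (ii)} implies {\rm (iii)}.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the components of dimension $d\ge2$ are all the $E_f$, respectively all the $W_{f,\tau}$, with $k=d+1$. For $d=1$ there are none in $\RR_1(M)$, and those in $\V_1(M)$ are among the $W_{f,\tau}$ with $k=2$.

As $H_1(S)$ is free, such a component is global exactly when $f_*(\gamma_j)\ne0$ for all $j$. By \eqref{mer}, this means that each $C_j$ lies in some $\CC_b$ with $b\in B$. These members are supported in $C$, so the condition says that their union is $C$. Conversely, a pencil as in (iii) defines an admissible map whose set $B$ consists of the given $d+1$ points, because the other members meet $C$ only in base points.
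\end{proof}

\section{On the translated components}

\subsection{The group $T(f)$ in coordinates}
In \cite[\S6.2]{D} the group $T(f)$ is expressed through an explicit map $\theta$. Suppose that $C_1$ is a line, so that $\gamma_2,\dots,\gamma_r$ is a basis of $H_1(M)$. Keep the notation of subsection \ref{fiber}, and let $n_j(t)\ge0$ be the multiplicity of $C_j$ in $\CC_t$. Define
$$\theta:\ker f_*\to\bigoplus_{c\in\Sigma}\Z/m_c\Z,\qquad
\theta\Big(\sum_{j\ge2}\alpha_j\gamma_j\Big)=\Big(\sum_{j\ge2}\big(n_j(\infty)-n_j(c)\big)\alpha_j\Big)_{c\in\Sigma}.$$
In \cite{D} the set $\Sigma$, the integer $m_c$ and the target of $\theta$ are denoted by $C(f)$, $m''(c)$ and $G(f)$. The following contains \cite[Theorem 6.3]{D}, where $T(f)\simeq\im\theta$ is proved in general and $\theta$ is shown to be onto under a coprimality hypothesis. See also \cite[Theorem 5.3]{D2}.

\begin{cor}
The map $\theta$ is onto and induces an isomorphism $T(f)\simeq\bigoplus_{c\in\Sigma}\Z/m_c\Z$. If all $m_c$ are $1$, in particular if the fibers of $f$ are reduced, then $T(f)$ is trivial and no translate of $f^*\T(S)$ missing $1$ is a component of $\V_1(M)$.
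\end{cor}

\begin{proof}
By \eqref{mer}, the image of $\gamma_j$ in \eqref{ab} is $\sum_{t\in B\cup\Sigma}n_j(t)\delta_t$, where $\delta_\infty$ is minus the sum of the other $\delta_t$. Its coordinate along $\delta_c$ is therefore $n_j(c)-n_j(\infty)$. So $-\theta$ induces the isomorphism of Theorem \ref{main} (B).

If a component $W_{g,\sigma}$ is a translate of $f^*\T(S)$, then $E_g=E_f$, so $g=f$. When $T(f)$ is trivial this forces $\sigma=1$, and the component contains $1$.
\end{proof}

\begin{ex}
For $n\ge2$, let $C$ be the line arrangement
$$xy(x^n-y^n)(x^n-z^n)(y^n-z^n)=0.$$
As in \cite{D}, take $f=P/Q$ with $P=x^n(y^n-z^n)$ and $Q=y^n(x^n-z^n)$. For $ab(a+b)\ne0$, the member
$$aP+bQ=(a+b)x^ny^n-ax^nz^n-by^nz^n$$
is the image of a smooth Fermat curve under the standard Cremona transformation, so it is reduced and irreducible. The members $P$ and $Q$ are supported in $C$, and the remaining one is $P-Q=z^n(y^n-x^n)$. Hence $f:M\to\C^*$ is admissible, $m_1=n$, and $m_c=1$ for $c\ne1$.

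Thus $T(f)=\Z/n\Z$, and Theorem \ref{main} gives $n-1$ parallel translated components of dimension one, with $\dim H^1(M,\LL_\rho)=1$ at all but finitely many of their points. These are the components found by Suciu \cite{S} for $n=2$ and by Cohen \cite{Co} in general.
\end{ex}

\end{document}
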